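\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{array}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\begin{abstract} For every squarefree $d>0$ we decide whether the Bianchi orbifold of $\QQ(\sqrt{-d})$ contains a closed embedded totally geodesic surface. It does so with exactly $41$ exceptions, the largest being $d=719$. This solves a problem of Jung and Reid, who proved that there are finitely many exceptions and proposed a conjectural list. The surfaces are attached to short vectors in the dual of the lattice of integral Hermitian matrices, and we find such vectors with the help of genus theory for auxiliary quadratic fields. In the exceptional cases we show that every closed totally geodesic surface crosses itself. \end{abstract}

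\title{Bianchi orbifolds without closed embedded totally geodesic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The \textbf{Bianchi orbifolds} are the quotients $$\Omega_d = PSL_2(\OO) \backslash \mathbb{H}^3$$ of hyperbolic three-space, where $d>0$ is squarefree and $\OO$ is the ring of integers of $K=\QQ(\sqrt{-d})$. A \textbf{totally geodesic surface} in $\Omega_d$ is the image of a hyperbolic plane $P \subset \mathbb{H}^3$ whose stabilizer acts on $P$ with finite covolume. The surface is \textbf{closed} if this action is cocompact, and it is \textbf{embedded} if any two translates of $P$ under $PSL_2(\OO)$ are equal or disjoint. As in \cite{JR}, surfaces may have orbifold points and need not be orientable. Section 9.6 of \cite{MR} is a general reference. \\

Embedded surfaces are a basic source of information about the structure of $PSL_2(\OO)$. Noncompact ones underlie the free quotients of Zimmert \cite{Z} and the splittings of Frohman and Fine \cite{FF}. Closed ones are harder to find: each $\Omega_d$ contains infinitely many closed totally geodesic surfaces, but only finitely many are embedded, and there may be none. Jung and Reid \cite{JR} proved that the number of closed embedded totally geodesic surfaces is at least a constant times $d$ once $d$ is large enough. Their argument is asymptotic, resting on estimates for character sums and for small nonresidues. They also gave a conjectural list of all $d$ for which no such surface exists, and proved nonexistence for a part of that list. \\

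We determine these values of $d$ completely. The orbifold $\Omega_d$ contains a closed embedded totally geodesic surface if and only if $d$ does not belong to the set \begin{align*} \mathcal{X} = \{ &1, 2, 3, 5, 6, 7, 11, 14, 15, 17, 19, 23, 31, 35, 39, 41, 47, 51, 55, 59, 71, 79, 87, 95, \\ &111, 119, 131, 143, 159, 167, 191, 215, 231, 239, 287, 311, 359, 479, 551, 671, 719 \} \end{align*} of $41$ numbers (Theorem \ref{main}). The result is unconditional. The finite verifications that it needs are displayed below, apart from three entries which we quote from the tables of Lehmer, Lehmer and Shanks \cite{LLS}. (The proof does not use the tables in the appendix of \cite{JR}, and we have not compared $\mathcal{X}$ with them entry by entry.) \\

Let $-\Delta$ be the discriminant of $K$. We label each surface by a primitive vector in the dual of the lattice of integral Hermitian matrices, and thereby by a positive integer $N$, its \textbf{index}. This is parallel to the labeling of curves on a Hilbert modular surface by Hirzebruch and Zagier \cite{HZ}. As for those curves, intersections are constrained by a congruence, and here the congruence forces every surface of index $N \le \Delta/4$ to be embedded. To find a closed surface of such small index we start from the least prime $q$ that does not split in $K$. If $q$ is odd and $q \le \sqrt{d}/8$, we multiply it by a small value of a binary quadratic form in a suitable genus. If $q$ is larger, a method of Brauer \cite{B} provides three nonsplit primes below $\sqrt{d}/2$, and the product of two of them will do. These arguments, together with a simpler one for $q=2$, leave few enough cases to list. For $d \in \mathcal{X}$ we must also exclude the infinitely many closed surfaces of index $N > \Delta/4$. We do this by writing down two translates that cross, which turns out to depend on the square class of $4N-\Delta$. \\

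The smallest example occurs for $d=10$, where the plane bounded by the circle $$\Big| z - \frac{5+3\sqrt{-10}}{10} \Big|^2 = \frac{3}{20}$$ projects to a closed embedded surface of index $6$. In the other direction, $\mathcal{X}$ contains all fourteen values of $d$ for which $\Omega_d$ is covered by a link complement in $S^3$ (see \cite{Ba}, \cite{V}), so none of those orbifolds contains a closed embedded totally geodesic surface. This was shown in \cite{JR} except for $d=39$.

\section{Background}

Throughout, $\Delta = d$ if $d \equiv 3 \, (4)$ and $\Delta = 4d$ otherwise. We write $-\Delta = \prod_{p | \Delta} p^*$ for the factorization into prime discriminants. A prime is \textbf{nonsplit} if it is inert or ramified in $K$. For any prime $p$ let $$\chi_p(n) = (n,-\Delta)_p$$ be the Hilbert symbol. It is trivial if $p$ splits, and it equals $(-1)^{\ord_p n}$ if $p$ is inert. If $p$ is ramified then the restriction of $\chi_p$ to $\ZZ_p^{\times}$ is the character $(\frac{p^*}{\cdot})$, which has conductor $|p^*|$. For odd $p | d$ and $p \nmid n$ we have \begin{equation} \label{symbols} \chi_p(n) = \left( \frac{n}{p} \right), \quad \chi_p(pn) = \left( \frac{nd/p}{p} \right). \end{equation} For a positive rational number $n$, the number of primes with $\chi_p(n)=-1$ is even, and it is zero exactly when $n$ is a norm from $K$. \\

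We abbreviate the Hermitian matrix $\begin{pmatrix} a & B \\ \overline{B} & c \end{pmatrix}$, where $a,c \in \QQ$ and $B \in K$, to $v=(a,B,c)$, and we set $$Q(v) = |B|^2 - ac, \quad h_v(x,y) = a|x|^2 + \tr(B \overline{x} y) + c|y|^2.$$ Completing the square gives \begin{equation} \label{square} a \, h_v(x,y) = |ax+By|^2 - Q(v) |y|^2. \end{equation} The quadratic form $Q$ has signature $(3,1)$. The lattice of integral matrices and its dual are $$L = \{ (a,B,c) : \; a,c \in \ZZ, \; B \in \OO\}, \quad L' = \{(a,B,c) : \; a,c \in \ZZ, \; B \in \mathfrak{d}^{-1}\},$$ where $\mathfrak{d} = \sqrt{-\Delta}\, \OO$ is the different. For $v \in L'$ the values of $h_v$ on $\OO^2$ are integers, and they have no common divisor exactly when $v$ is \textbf{primitive} in $L'$. \\

The group $SL_2(\OO)$ acts by $v[g] = \overline{g}^T v g$, preserving $Q$, $L$ and $L'$. If $g = \begin{pmatrix} x & y \\ z & w \end{pmatrix}$ then the upper right entry of $v[g]$ is $a \overline{x} y + B \overline{x} w + \overline{B} \overline{z} y + c \overline{z} w$. Conjugation is trivial on $\OO/\mathfrak{d}$, and $\overline{B} \equiv -B$ mod $\ZZ$ for $B \in \mathfrak{d}^{-1}$, so this entry is congruent to $B(xw-yz) = B$ mod $\OO$. Therefore \begin{equation} \label{coset} v[g] \equiv v \, \bmod \, L, \quad v \in L', \; g \in SL_2(\OO). \end{equation} The same calculation applies over $\OO_p = \OO \otimes \ZZ_p$. \\

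When $Q(v)>0$, the circle or line $h_v(z,1)=0$ bounds a plane $P_v$, and $P_{v[g]} = g^{-1} P_v$. Let $S_v$ be the image of $P_v$ in $\Omega_d$. We use three standard facts (section 9.6 of \cite{MR} and section 3 of \cite{JR}): \\ (i) Every totally geodesic surface in $\Omega_d$ is $S_v$ for some $v$, which we can rescale to be primitive in $L'$. \\ (ii) The surface $S_v$ is closed if and only if $Q(v)$ is not a norm from $K$. \\ (iii) If $Q(v)=Q(w)>0$, then $P_v$ and $P_w$ are distinct and intersect if and only if $v$ and $w$ span a positive definite plane, that is, \begin{equation} \label{cross} 0 < Q(v-w) < 4Q(v). \end{equation}

For primitive $v \in L'$ with $Q(v)>0$, the \textbf{index} of $v$ and of $S_v$ is the integer $N = \Delta Q(v)$. Since $\Delta$ is a norm, $S_v$ is closed exactly when $N$ is not a norm. We call a positive integer $N$ \textbf{admissible} if $$\chi_p(N) = 1 \quad \text{for all primes} \; p | \Delta \; \text{with} \; p \nmid N,$$ and we call it \textbf{good} if it is admissible, is not a norm from $K$, and satisfies $N \le \Delta/4$.

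\begin{lem} \label{good} The indices of totally geodesic surfaces in $\Omega_d$ are exactly the admissible integers. Every surface of index $N \le \Delta/4$ is embedded. In particular, if a good integer exists then $\Omega_d$ contains a closed embedded totally geodesic surface.
\end{lem}
\begin{proof} Writing $B = \xi/\sqrt{-\Delta}$ with $\xi \in \OO$, the index of $(a,B,c)$ is $|\xi|^2 - \Delta ac$. Every vector with $a=1$ is primitive, so the indices are the positive integers congruent mod $\Delta$ to some $|\xi|^2$. This condition can be tested modulo each $|p^*|$. For odd $p$ it says that $N$ is a square mod $p$, possibly zero. For $p=2$, the form $x^2+dy^2$ represents all even residues mod $|2^*|$, and the odd residues it represents are those with $\chi_2=1$. This proves the first claim. By \eqref{coset} the number $Q(v[g]-v)$ is always an integer, so \eqref{cross} cannot hold with $w=v[g]$ when $4Q(v) \le 1$.
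\end{proof}

\begin{rem} The closed embedded surfaces constructed in \cite{JR} come from integers $0<r<d/4$ that are squares mod $d$ and are not norms. For odd $\Delta$ these are exactly the good integers, so in that case the last statement of Lemma \ref{good} is due to Jung and Reid. For even $\Delta$ they give the good integers $N=4r$, and there can be others. For example, no such $r$ exists when $d=10,21,26,34$, although the next section exhibits a good integer in each of these cases.
\end{rem}

\section{The case $d \not\equiv 7 \, \bmod \, 8$}

Here $2$ is nonsplit. Let $y$ be a positive integer, taken to be even if $d \equiv 1 \, (4)$ and odd if $d \equiv 2 \, (4)$ or $d \equiv 3 \, (8)$, and suppose that \begin{equation} \label{interval} \tfrac{4}{5} y^2 \le d < y^2. \end{equation} Then $N = (\Delta/d)(y^2-d)$ satisfies $0 < N \le \Delta/4$, and it is admissible because it is a square mod $\Delta$. The number $y^2-d$ is $3$ mod $4$ or $6$ mod $8$, so $(N,-1)_2=-1$. On the other hand $(N,d)_2 = (y^2-d,d)_2=1$. Hence $\chi_2(N)=-1$ and $N$ is good. \\

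The intervals \eqref{interval} attached to $y$ and $y+2$ overlap as soon as $y \ge 17$, so those of either parity cover all $d \ge 260$. There are $52$ squarefree numbers $d \not\equiv 7 \, (8)$ that lie in no interval of the required parity. Fourteen of them belong to $\mathcal{X}$, namely $$1,2,3,5,6,11,14,17,19,35,41,51,59,131.$$ The others are listed below as pairs $(d,N)$. In each pair, $N \le \Delta/4$ is even and is a square modulo every odd prime factor of $d$, and $\chi_2(N)=-1$. So $N$ is good.

\begin{center}
\begin{tabular}{llllllll}
$(10,6)$ & $(21,18)$ & $(26,22)$ & $(30,6)$ & $(34,26)$ & $(37,10)$ & $(38,20)$ & $(58,6)$ \\
$(62,10)$ & $(65,14)$ & $(69,12)$ & $(73,6)$ & $(77,42)$ & $(82,10)$ & $(83,10)$ & $(86,14)$ \\
$(91,14)$ & $(94,6)$ & $(101,76)$ & $(105,30)$ & $(109,12)$ & $(113,14)$ & $(122,20)$ & $(123,10)$ \\
$(130,10)$ & $(134,14)$ & $(145,6)$ & $(149,28)$ & $(170,34)$ & $(174,6)$ & $(178,10)$ & $(179,14)$ \\
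$(197,10)$ & $(201,6)$ & $(226,14)$ & $(227,10)$ & $(230,46)$ & $(257,22)$ & &
\end{tabular}
\end{center}

We have shown:

\begin{prop} \label{first} If $d \not\equiv 7 \, (8)$ and $d \notin \mathcal{X}$, then a good integer exists.
\end{prop}

\section{The case $d \equiv 7 \, \bmod \, 8$}

Now $\Delta = d$, and the least nonsplit prime $q$ is odd. The first construction is useful when $q$ is small compared to $\sqrt{d}$.

\begin{lem} \label{genus} Let $k \ne 1$ be a fundamental discriminant which is coprime to $d$ and satisfies $(\frac{k}{q})=1$. Set $\mu = k/3$ if $k>0$ and $\mu = |k|$ if $k<0$. If $d \ge 16 \mu q^2$, then a good integer exists.
\end{lem}
\begin{proof} The number $D=-kd$ is a fundamental discriminant. We use genus theory in the following form (chapter 14 of \cite{C}). If $F$ is a primitive binary quadratic form of discriminant $D$, then $\varepsilon_p = (n,D)_p$ is the same for all nonzero values $n$ of $F$, and $\varepsilon_p=1$ for $p \nmid D$. Conversely, every system of signs $(\varepsilon_p)_{p | D}$ with product $1$ comes from such a form, which can be taken positive definite if $D<0$.

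Since $k$ has a prime factor which can be used to adjust the product, the signs at the primes dividing $d$ may be chosen freely. We choose $F$ so that its nonzero values $n$ satisfy $$(qn,D)_p = 1 \;\; \text{for} \; p | d, \; p \ne q, \quad \text{and} \quad (qn,D)_q = -1.$$ If $q | d$, the last condition is a choice of $\varepsilon_q$. If $q$ is inert in $K$, it holds automatically, because then $(\frac{D}{q})=-1$ and $\varepsilon_q=1$.

The form $F$ has a value with $0 < n \le \sqrt{\mu d}$. Indeed, a reduced positive definite form has first coefficient at most $\sqrt{|D|/3}$, and the outer coefficients of a reduced indefinite form have opposite signs and absolute value less than $\sqrt{D}$. Put $N=qn$, so that $N \le d/4$. If $p | d$ and $p \nmid N$, then $\chi_p(N) = (\frac{N}{p}) = (N,D)_p = 1$. Thus $N$ is admissible. Finally, $k$ is a square in $\QQ_q$, so $\chi_q(N) = (N,D)_q = -1$.
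\end{proof}

For $q \ge 5$, the discriminants $-3,-4,12$ are coprime to $d$, and at least one of them is a square mod $q$. Therefore \begin{equation} \label{64} \text{a good integer exists if} \; q \ge 5 \; \text{and} \; d \ge 64 q^2. \end{equation} In the complementary range we approximate $d$ by a product of small factors, following the idea of Brauer's bound \cite{B} for the least quadratic nonresidue.

\begin{lem} \label{three} If $9900^2 \le d < 64q^2$, then a good integer exists.
\end{lem}
\begin{proof} Write $s=\sqrt{d} \ge 9900$. Every nonsplit prime exceeds $s/8$. We first find three nonsplit primes less than $s/2$.

Let $x = \lceil s/\sqrt{5} \rceil < 0.448s$, and let $y_0$ be the least positive integer with $5(x^2-y_0^2)<d$. Then $(y_0-1)^2 \le x^2 - d/5 < 2x$, which gives $y_0 - 1 < 0.0096s$. For each of the five integers $y_0 \le y \le y_0+4$ we have $y < 0.011s$, so $0 < x-y < x+y < s/2$. Moreover, $r_y = d - 5(x^2-y^2)$ satisfies $$0 < r_y \le 5\big( (y_0+4)^2 - (y_0-1)^2 \big) = 50(y_0-1) + 125 < s/2.$$ The character $\chi = (\frac{-d}{\cdot})$ is odd and has period $d$, and $\chi(5)=1$, so $\chi(r_y) = -\chi(x^2-y^2)$. It follows that $r_y(x-y)(x+y)$ has a nonsplit prime factor, which is necessarily less than $s/2$. For two distinct values $y,y'$, the prime factors of $5(y^2-y'^2)$ are less than $s/8$. Hence a nonsplit prime divides at most one of the five numbers $r_y$, and at most one of the five numbers $x^2-y^2$. So at least three different nonsplit primes occur.

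Since $(s/8)^3 > d$, the number $d$ has at most two prime factors. Let $p' \ge s$ be the largest one. Two of our three primes have the same Legendre symbol mod $p'$. Let $N < d/4$ be their product, so $(\frac{N}{p'})=1$. At least one of the two is inert, so $N$ is not a norm. If $d=pp'$ has a second prime factor and $p \nmid N$, then both are inert, and $(\frac{N}{p}) = \chi(N) (\frac{N}{p'}) = 1$. In all cases $N$ is admissible, and therefore good.
\end{proof}

Lehmer, Lehmer and Shanks \cite{LLS} tabulated the least positive integer $M \equiv 7 \, (8)$ such that $(\frac{-M}{\ell})=1$ for all odd primes $\ell \le P$. For $P = 29$, $31$ and $67$ it is respectively $$M = 31391, \quad 307271, \quad 98538359.$$ These values settle all cases with $q \ge 31$. If $q \ge 71$ then $d \ge 98538359 > 9900^2$, so either \eqref{64} or Lemma \ref{three} applies. If $37 \le q \le 67$ then $d \ge 307271 > 64 \cdot 67^2$, so \eqref{64} applies. If $q=31$ then $d \ge 31391 > 16 \cdot \frac{5}{3} \cdot 31^2$, so Lemma \ref{genus} applies with $k=5$. \\

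For $q \le 29$ we use Lemma \ref{genus} with the discriminant $k$ given in the table below. It yields a good integer whenever $d \ge d_0 = \lceil 16 \mu q^2 \rceil$. (For $q=3$ the first row is used when $13 \nmid d$ and the second when $13 | d$. In the other rows the prime factors of $k$ are less than $q$, so they do not divide $d$.) The last column contains a pair $(d,N)$ for every squarefree $d<d_0$ outside $\mathcal{X}$ to which the row applies.

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{r|r|r|>{\raggedright\arraybackslash}p{12.3cm}}
$q$ & $k$ & $d_0$ & $(d,N)$ \\ \hline
$3$ & $13$ & $624$ & $(103,15)$, $(127,15)$, $(151,21)$, $(183,15)$, $(199,33)$, $(223,15)$, $(255,15)$, $(271,39)$, $(295,15)$, $(303,21)$, $(319,33)$, $(327,15)$, $(367,15)$, $(391,69)$, $(399,42)$, $(415,21)$, $(439,51)$, $(447,30)$, $(463,15)$, $(471,33)$, $(487,15)$, $(511,57)$, $(519,21)$, $(535,30)$, $(543,15)$, $(583,15)$, $(591,39)$, $(607,15)$, $(615,51)$ \\ \hline
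$3$ & $-8$ & $1152$ & $(247,30)$, $(559,66)$, $(663,66)$, $(871,39)$ \\ \hline
$5$ & $-4$ & $1600$ & $(263,35)$, $(335,55)$, $(383,55)$, $(407,70)$, $(455,35)$, $(503,85)$, $(527,35)$, $(623,85)$, $(647,55)$, $(695,35)$, $(743,35)$, $(767,35)$, $(815,55)$, $(863,35)$, $(887,85)$, $(935,55)$, $(983,55)$, $(1007,95)$, $(1055,65)$, $(1103,35)$, $(1223,95)$, $(1247,35)$, $(1295,210)$, $(1343,55)$, $(1367,35)$, $(1415,70)$, $(1463,210)$, $(1487,65)$, $(1535,70)$, $(1583,35)$ \\ \hline
$7$ & $8$ & $2091$ & $(431,91)$, $(599,77)$, $(791,91)$, $(911,77)$, $(959,119)$, $(1031,119)$, $(1079,77)$, $(1199,154)$, $(1271,133)$, $(1439,77)$, $(1631,91)$, $(1751,119)$, $(1799,273)$, $(1871,77)$, $(1919,77)$, $(2039,77)$ \\ \hline
$11$ & $5$ & $3227$ & $(839,143)$, $(1391,143)$, $(1511,253)$, $(1991,143)$, $(2159,187)$, $(2231,473)$, $(2399,143)$, $(2519,187)$, $(2831,253)$, $(3191,143)$ \\ \hline
$13$ & $-3$ & $8112$ & $(1151,221)$, $(1319,221)$, $(1679,377)$, $(2351,221)$, $(3671,247)$, $(3911,247)$, $(4199,494)$, $(4751,247)$, $(4919,221)$, $(5519,221)$, $(5759,598)$, $(6599,221)$, $(7031,247)$, $(7391,247)$, $(7559,221)$, $(7871,247)$ \\ \hline
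$17$ & $8$ & $12331$ & $(1559,323)$, $(2999,323)$, $(3071,391)$, $(6431,323)$, $(6551,493)$, $(8711,493)$, $(9071,629)$, $(10919,493)$ \\ \hline
$19$ & $5$ & $9627$ & $(5711,551)$, $(8399,437)$, $(9239,437)$ \\ \hline
$23$ & $8$ & $22571$ & $(10559,667)$, $(15791,667)$ \\ \hline
$29$ & $5$ & $22427$ & $(18191,899)$
\end{tabular}
\end{center}

\medskip

The values of $d$ come from a short sieve. We have $q=3$ for $d \equiv 7,15 \, (24)$, and $q=5$ for $d \equiv 23,47,95 \, (120)$. The remaining classes are $d \equiv 71,119 \, (120)$, and among them $q \ge 11$ exactly when $$d \equiv 311, 479, 551, 671, 719, 839 \, (\text{mod} \, 840).$$ In each pair, $N \le d/4$ is a square modulo every prime factor of $d$, and $\chi_q(N)=-1$. (The prime $q$ divides $N$ exactly once, so the last condition is immediate when $q$ is inert; when $q | d$ it is read off from \eqref{symbols}.) Thus every listed $N$ is good, and we obtain:

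\begin{prop} \label{second} If $d \equiv 7 \, (8)$ and $d \notin \mathcal{X}$, then a good integer exists.
\end{prop}

\section{Surfaces of large index}

To prove that a surface is not embedded, we need to recognize when two vectors lie in the same $SL_2(\OO)$-orbit. Let $v \in L'$ be primitive. For every prime $p$, the form $h_v$ takes some value $u \in \ZZ_p^{\times}$ on $\OO_p^2$. The coordinates of a vector at which it does so generate the unit ideal, because ideals of $\OO_p$ are principal and $h_v(\lambda x,\lambda y) = |\lambda|^2 h_v(x,y)$. So for any unit value $u$, the vector $v$ is $SL_2(\OO_p)$-equivalent to one of the form $(u,B,c)$. For $p | \Delta$ we define the nonempty set $$E_p(v) = \{ \chi_p(u) : \; u \in \ZZ_p^{\times} \; \text{is a value of} \; h_v \; \text{on} \; \OO_p^2 \} \subseteq \{\pm 1\}.$$ The next two lemmas are a version of the local classification of Fuchsian subgroups of Bianchi groups (compare \cite{JM}). We prove them in the form we need.

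\begin{lem} \label{orbit} Let $v,w \in L'$ be primitive, with $Q(v)=Q(w)>0$ and $v \equiv w$ mod $L$. If $E_p(v) \cap E_p(w) \ne \emptyset$ for all $p | \Delta$, then $w = v[\gamma]$ for some $\gamma \in SL_2(\OO)$.
\end{lem}
\begin{proof} Fix a prime $p$. The unit values of $h_v$ and $h_w$ are stable under multiplication by norms from $\OO_p^{\times}$. These norms make up $\ZZ_p^{\times}$ if $p \nmid \Delta$, and the kernel of $\chi_p$ in $\ZZ_p^{\times}$ if $p | \Delta$. So $h_v$ and $h_w$ have a unit value $u$ in common, and $v,w$ are $SL_2(\OO_p)$-equivalent to vectors $(u,B,c)$ and $(u,B',c')$. By \eqref{coset} we have $B' = B + u\lambda$ with $\lambda \in \OO_p$. The matrix $\begin{pmatrix} 1 & \lambda \\ 0 & 1 \end{pmatrix}$ carries the first vector to the second, since the last entry is determined by $Q$. Hence $w = v[g_p]$ for some $g_p \in SL_2(\OO_p)$.

As a rational quadratic form, $h_v$ is a multiple of the norm form of an indefinite quaternion algebra, so it represents $1$. Thus $v$ is $SL_2(K)$-equivalent to $(1,0,-Q(v))$. The same holds for $w$, so $w = v[g]$ for some $g \in SL_2(K)$. The stabilizer of $v$ is $G = SU(h_v)$, the group of norm one elements in that algebra, and $(g_p g^{-1})_p$ is a finite adelic point of $G$. By strong approximation (section 7.7 of \cite{MR}), we can write $g_p g^{-1} = u_p \sigma$ for all $p$, with $\sigma \in G(\QQ)$ and $u_p \in G(\QQ_p) \cap SL_2(\OO_p)$. Then $\gamma = \sigma g = u_p^{-1} g_p$ lies in $SL_2(\OO)$ and $v[\gamma]=w$.
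\end{proof}

\begin{lem} \label{both} Let $v \in L'$ be primitive of index $N$ and let $p | \Delta$. If $(p^*)^2 \nmid N$, then $E_p(v) = \{\pm 1\}$.
\end{lem}
\begin{proof} Working over $\OO_p$, we may assume that $v=(a,B,c)$ with $a \in \ZZ_p^{\times}$. Let $e = \ord_p \Delta$, so that $\ord_p Q(v) \le e-1$. Since $p$ ramifies, there is $y \in \OO_p$ for which $\eta = Q(v)|y|^2$ has valuation exactly $e-1$. Then $|By|^2 = \eta + ac|y|^2$ is integral, so $By \in \OO_p$. By \eqref{square}, the form $a h_v$ takes the value $z^2 - \eta t^2$ for all $z,t \in \ZZ_p$. If $p$ is odd then $\eta$ is a unit, and these values include both residues and nonresidues. If $p=2$ then they include $1$ and $1-\eta \equiv 1 + 2^{e-1}$ mod $2^e$, and $\chi_2(1-\eta)=-1$ because $\chi_2$ has conductor $2^e$.
\end{proof}

\begin{prop} \label{large} Let $v \in L'$ be primitive of index $N > \Delta/4$, and suppose that $S_v$ is embedded. Then there is a factorization $-\Delta = \delta \delta'$ into coprime fundamental discriminants, with $\delta > 1$, such that: \\ (i) $N = \delta^2 n$ for an integer $n$, and $4 \delta n + \delta'$ is a perfect square; \\ (ii) for each $p | \delta$ the set $E_p(v)$ has a single element $\varepsilon_p$, and $\prod_{p | \delta} \varepsilon_p = -1$.
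\end{prop}
\begin{proof} Put $m = 4N - \Delta > 0$. We claim that no prime $r \nmid 2\Delta m$ satisfies \begin{equation} \label{prime} \left( \frac{m}{r} \right) = 1 \quad \text{and} \quad \left( \frac{p^*}{r} \right) \in E_p(v) \;\; \text{for all} \; p | \Delta. \end{equation} Suppose that $r$ does. The upper right entry of $v$ is congruent mod $\OO$ to an element $$B = \frac{t}{2} + \frac{x}{2\sqrt{-\Delta}}, \quad t \in \{0,1\}, \; x \in \ZZ.$$ Adding multiples of $\sqrt{-\Delta}$ to $B$ changes $x$ by arbitrary multiples of $2\Delta$, so we can arrange that $x^2 \equiv m$ mod $r$. The integer $j = |B|^2 - Q(v)$ satisfies $4 \Delta j = x^2 + t^2 \Delta - 4N$.

If $t=1$, then $4\Delta j = x^2-m$, so $r | j$. In this case we set $$w = (r,B,j/r), \quad w' = (r,B-1,j/r).$$ These vectors are primitive because their upper right entries have trace $\pm 1$, and $|B-1|^2 = |B|^2$.

If $t=0$, then $\Delta(4j+1) = x^2-m$, so $4j+1 = rr'$ for an integer $r' \equiv r$ mod $4$. In this case we set $a = (r+r'-2)/4$, $b = (r'-r)/4$ and $$w = (a,B+b,a+1), \quad w' = (a+1,B+b,a).$$ These vectors are primitive because their diagonal entries are coprime. We have $a(a+1)-b^2 = j$, and both Hermitian forms take the value $2a+1-2b = r$ at $(1,-1)$.

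In either case $w \equiv w' \equiv v$ mod $L$ and $Q(w)=Q(w')=Q(v)$, and $r$ is a value of both $h_w$ and $h_{w'}$. By \eqref{prime} and Lemma \ref{orbit}, $w$ and $w'$ lie in the orbit of $v$. But $Q(w-w') = 1 < 4Q(v)$, so their planes cross. This contradiction proves the claim.

Let $T$ be the set of primes $p | \Delta$ for which $E_p(v) = \{\varepsilon_p\}$ has one element. The numbers $p^*$ are independent modulo squares. By Dirichlet's theorem, the conditions \eqref{prime} can therefore be met unless $m$ is a rational square times $\delta = \prod_{p \in T'} p^*$ for a subset $T' \subseteq T$ with $\prod_{p \in T'} \varepsilon_p = -1$. So such a subset exists. It is nonempty and $m>0$, so $\delta > 1$. Lemma \ref{both} gives $N = \delta^2 n$. Finally, the integer $m/\delta = 4\delta n + \delta'$ is a rational square and hence a perfect square.
\end{proof}

\section{The exceptional values of $d$}

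Let $d \in \mathcal{X}$. We first show that no closed surface has index $N \le \Delta/4$, or equivalently that there is no good integer. A good integer $N$ has $\chi_p(N)=-1$ for at least two primes $p$. These primes are nonsplit, and they divide $N$ (for ramified $p$ this is the definition of admissibility). For the following $31$ values of $d$, the product $q_1 q_2$ of the two least nonsplit primes is already greater than $\Delta/4$.

\begin{center}
\begin{tabular}{l|l||l|l||l|l||l|l}
$q_1 q_2$ & $d$ & $q_1 q_2$ & $d$ & $q_1 q_2$ & $d$ & $q_1 q_2$ & $d$ \\ \hline
$2 \cdot 3$ & $1,3,19$ & $2 \cdot 17$ & $131$ & $5 \cdot 7$ & $23,95$ & $7 \cdot 13$ & $239,359$ \\
$2 \cdot 5$ & $2,5,35$ & $3 \cdot 5$ & $7,15,55$ & $5 \cdot 11$ & $47,143$ & $11 \cdot 13$ & $551$ \\
$2 \cdot 7$ & $11$ & $3 \cdot 7$ & $39,79$ & $5 \cdot 13$ & $167,215$ & $11 \cdot 17$ & $311,719$ \\
$2 \cdot 11$ & $59$ & $3 \cdot 11$ & $31,111$ & $7 \cdot 11$ & $71,119,191$ & $13 \cdot 17$ & $479$
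\end{tabular}
\end{center}

For the other ten values, the integers $N \le \Delta/4$ with at least two nonsplit prime factors are these:

\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c|c|c|c}
$d$ & $6$ & $14$ & $17$ & $41$ & $51$ & $87$ & $159$ & $231$ & $287$ & $671$ \\ \hline
$N$ & $6$ & $14$ & $10$ & $26,34$ & $6,12$ & $15$ & $33$ & $21,33,42,51$ & $35,55,70$ & $143$
\end{tabular}
\end{center}

For $d=6$ and $d=14$ the number $N=d$ is a norm. For $d=231$ the number $42 = (21^2+231)/4^2$ is a norm, and $33$ is a nonresidue mod $7$. Every other entry is a nonresidue modulo the largest prime factor of $d$. So none of these integers is good. \\

It remains to consider an embedded surface $S_v$ of index $N > \Delta/4$. Let $\delta$, $\delta'$ and $n$ be as in Proposition \ref{large}. Then $\delta'$ is a square mod $4\delta$, so every prime factor of $\delta$ splits in $\QQ(\sqrt{\delta'})$. Among the factorizations $(\delta,\delta')$ that arise from $d \in \mathcal{X}$, this fails for \begin{gather*} (8,-3), \; (5,-3), \; (5,-7), \; (17,-3), \; (29,-3), \; (17,-7), \; (13,-11), \; (53,-3), \\ (5,-43), \; (21,-11), \; (33,-7), \; (77,-3), \; (41,-7), \; (29,-19), \; (61,-11). \end{gather*} Eight factorizations remain, and to each we attach a prime $\ell$:

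\begin{center}
\begin{tabular}{c|cccccccc}
$d$ & $5$ & $14$ & $17$ & $41$ & $39$ & $55$ & $95$ & $111$ \\ \hline
$(\delta,\delta')$ & $(5,-4)$ & $(8,-7)$ & $(17,-4)$ & $(41,-4)$ & $(13,-3)$ & $(5,-11)$ & $(5,-19)$ & $(37,-3)$ \\
$\ell$ & $3$ & $3$ & $3$ & $3$ & $2$ & $2$ & $2$ & $2$
\end{tabular}
\end{center}

In each case $\Delta$ has just two prime factors, $p | \delta$ and $p' | \delta'$, and $E_p(v) = \{-1\}$ by Proposition \ref{large}. The prime $\ell$ splits in $K$ and satisfies $\chi_p(\pm \ell)=-1$. Since $\chi_{p'}(-1)=-1$, we can choose the sign of $r = \pm \ell$ so that $\chi_{p'}(r) \in E_{p'}(v)$.

The class mod $\OO$ of the upper right entry of $v$ maps onto $\mathfrak{d}^{-1}/\ell \mathfrak{d}^{-1} \cong \mathbb{F}_{\ell} \times \mathbb{F}_{\ell}$, where the norm is the product of the coordinates. That class therefore contains an element $B \notin \ell \mathfrak{d}^{-1}$ with $|B|^2 - Q(v) = rc$ for an integer $c$. The vector $w=(r,B,c)$ is primitive, so it lies in the orbit of $v$ by Lemma \ref{orbit}. As in section 3 of \cite{JR}, we compare it with its image $w'$ under the parabolic element $\begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}$. We have $$Q(w'-w) = Q(0, r, r + \tr B) = \ell^2.$$ Since $S_v$ is embedded, \eqref{cross} implies $4Q(v) \le \ell^2$, that is, $$4 \delta n \le \ell^2 |\delta'|.$$ This is impossible for $d=17,39,41,111$, and it forces $n=1$ for $d=5,14$. For $d=55$ it also allows $n=2$, and for $d=95$ it also allows $n=2,3$. However, the corresponding values $29$, $21$, $41$ of $4\delta n + \delta'$ are not squares. Hence $n=1$. Then $N=\delta^2$ is a norm, and $S_v$ is not closed. \\

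Together with Lemma \ref{good} and Propositions \ref{first} and \ref{second}, this proves the classification:

\begin{thm} \label{main} Let $d>0$ be squarefree. The Bianchi orbifold $\Omega_d$ contains no closed embedded totally geodesic surface if and only if $d$ is one of \begin{gather*} 1, 2, 3, 5, 6, 7, 11, 14, 15, 17, 19, 23, 31, 35, 39, 41, 47, 51, 55, 59, 71, 79, 87, 95, \\ 111, 119, 131, 143, 159, 167, 191, 215, 231, 239, 287, 311, 359, 479, 551, 671, 719. \end{gather*} For every other $d$ it contains such a surface of index at most $\Delta/4$.
\end{thm}

\end{document}
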